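# Single-valued and finitely valued traveling waves of complex Ginzburg–Landau equations with arbitrary polynomial nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conte and Ng proved that a meromorphic squared modulus of a traveling wave of the cubic or cubic-quintic complex Ginzburg–Landau equation is elliptic or degenerate elliptic, provided the ratio of the top nonlinear coefficient to the dispersion coefficient is not real. We remove the restriction on the degree and the condition on this ratio, and we allow countably many essential singularities. The conclusion persists except for two explicit families of infinite order. We also classify the finitely valued waves for every cubic-quintic equation, and in every degree when the ratio is not real. In the latter case there are only finitely many.

## 1. Introduction

Consider
$$iA_t+pA_{xx}+F(|A|^2)A=0,$$
where $p\in\mathbb C^*$ and $F$ is a complex polynomial of degree $n\ge1$. The cubic and cubic-quintic equations are the cases $n=1$ and $n=2$.

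For a traveling wave $A=\sqrt{M(z)}\,e^{i(\varphi(z)-\omega t)}$, with $z=x-ct$ and $c,\omega$ real, write $c/p=\kappa_r-i\kappa$ and put
$$u,v=\frac{M'}{2M}\pm i\Big(\varphi'-\frac{\kappa_r}2\Big),\qquad P=-\frac{F+\omega}{p}-\frac{\kappa_r^2}{4}+\frac{i\kappa\kappa_r}{2}.$$
The equation and its complex conjugate become
$$M'=M(u+v),\qquad u'=P(M)+\kappa u-u^2,\qquad v'=\bar P(M)+\kappa v-v^2,\tag{1}$$
where $\bar P$ has the conjugate coefficients. For $n\le2$ this is the system studied in [1]. Let $\lambda$ be the leading coefficient of $P$.

A **wave** is a nonconstant germ $M(z)$, $z\in\mathbb C$, that solves (1) together with some germs $u,v$. It is **finitely valued** if
$$M^d+a_1(z)M^{d-1}+\dots+a_d(z)=0,\tag{2}$$
where the $a_j$ are meromorphic on $\mathbb C\setminus E$ for some closed, at most countable set $E$. It is **single-valued** if one can take $d=1$. The waves meromorphic on $\mathbb C$ are those with $d=1$ and $E=\emptyset$.

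The class $W$ consists of the rational functions, the rational functions of one exponential $e^{kz}$, and the elliptic functions. Let $\overline W$ be the class of functions algebraic over $\mathbb C(\theta)$ for some $\theta\in W$.

### Previous results

Conte and Ng [1, Theorem 1] proved that $M\in W$ under three hypotheses:
$$n\le2,\qquad \lambda\notin\mathbb R,\qquad M\text{ is meromorphic on }\mathbb C.$$
The strongest later result I know is that of Conte, Musette, Ng and Wu [2]. They keep these hypotheses and list the eleven resulting solutions in closed form. The question of nonmeromorphic waves is raised at the end of [3].

These works use Eremenko's method [4]. It needs a dominant term in the equation and finitely many Laurent series at poles. Both requirements can fail in our setting. For other work without the second requirement, see [5].

### New results

**Theorem 1.** *Let $\kappa\in\mathbb R$, let $P$ be any polynomial of degree $n\geq1$, and let $M$ be a finitely valued wave. Assume at least one of the following:*

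*(a) $M$ is single-valued; (b) $\lambda\notin\mathbb R$; (c) $n\le2$.*

*Then exactly one of the following holds.*

*(i) $M\in\overline W$, and $M\in W$ if $M$ is single-valued.*

*(ii) $n\le2$, $\lambda\in\mathbb R$, $k:=\kappa/(n+2)\ne0$, $P(M)=\lambda M^n-(n+1)k^2$, and*
$$M(z)=e^{2kz}f\Big(\frac{e^{nkz}}{nk}\Big),\qquad f'^2=\frac{4\lambda}{n+1}f^{n+2}+c_1f+c_0,\tag{3}$$
*with $f$ nonconstant and $(c_0,c_1)\ne(0,0)$.*

*Conversely, every function in (ii) is a wave, is meromorphic on $\mathbb C$, and has infinite order.*

So any one of the three hypotheses of [1] is enough for a classification. Case (ii) occurs, for example, for $A_t=A_{xx}+A-|A|^{2n}A$ with $n\le 2$, $\omega=0$ and $c^2=(n+2)^2/(n+1)$. The substitution in (3) is classical (compare [8]). What is new is that there are no other exceptions.

**Theorem 2.** *Let $\lambda\notin\mathbb R$, with $n$ arbitrary.*

*(i) Up to translation and analytic continuation, only finitely many waves satisfy an algebraic equation $G(M,M')=0$. In particular, there are only finitely many finitely valued waves.*

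*(ii) For all but countably many values of $\arg\lambda$, each such wave satisfies an equation of degree at most $4$ in $M'$, and belongs to $W$ if $n\le2$.*

**Theorem 3.** *If $n\ge3$ and $\deg(P-\bar P)>n/2+1$, there is no single-valued wave. This bound is sharp for every $n\ge3$.*

Multivalued waves with $\lambda\in\mathbb R$ and $n\geq3$ are not classified here. Theorem 1 as stated fails for them (Section 7).

The proofs replace Eremenko's periodicity argument by auxiliary polynomials that vanish at all poles. The idea of building small functions from local expansions appears in Halburd and Wang [6].

## 2. Preliminaries

Put
$$R=\tfrac12(P+\bar P),\qquad Q=\tfrac12(P-\bar P),\qquad s=\deg Q,\qquad \sigma=2/n,$$
with $s=-\infty$ if $Q=0$. Put also $L=u+v=M'/M$, $w=u-v$ and $J=Mw$. Then (1) is equivalent to
$$w^2=4R(M)+\ell,\qquad \ell:=2\kappa L-2L'-L^2,\tag{4}$$
$$J'=\kappa J+2MQ(M).\tag{5}$$

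Equation (5) gives $4Q(M)w=(w^2)'+2(L-\kappa)w^2$. So if $Q\ne0$, then by (4) $w$ is rational in $M$ and its derivatives. If $Q=0$, then $J=Ce^{\kappa z}$. In both cases $u$ and $v$ are meromorphic on the Riemann surface of $M$. If $Q\neq0$, then $J\not\equiv0$ and
$$2Q(M)=w\,(J'/J-\kappa).\tag{6}$$

Give $M,u,v$ the weights $\sigma,1,1$, and let
$$\mathcal R=\mathbb C[M,Mu,Mv,Muv]\subset\mathbb C[M,u,v].$$
This ring contains $J$ and is closed under differentiation along (1), because
$$M'=Mu+Mv,\quad (Mu)'=Muv+\kappa Mu+MP,\quad (Muv)'=2\kappa Muv+PMv+\bar PMu,\tag{7}$$
and symmetrically for $Mv$.

If $\kappa=0$ and $Q=0$, then $J$ and $Muv-\int_0^MR$ are constant. Since $M'^2=J^2+4M\cdot Muv$, in this case
$$M'^2=4M\int_0^MR+c_1M+c_0 .\tag{8}$$

The next lemma is classical and goes back to Briot, Bouquet and Painlevé. We include a proof because $E$ may be nonempty.

**Lemma 1.** *If a finitely valued wave $M$ and its derivative are algebraically dependent over $\mathbb C$, then $M\in\overline W$. If $M$ is also single-valued, then $M\in W$.*

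*Proof.* Let $C$ be the compact Riemann surface of the field $\mathbb C(M,M')$, and let $\eta=dM/M'$. Let $C^\circ$ be $C$ minus the zeros and poles of $\eta$ and the poles of $M$. The wave is obtained by locally inverting $z=\int\eta$.

A point $a\in C^\circ$ and a value $z$ of $\int^a\eta$ give an analytic continuation of $M$ to $z$. Distinct points $a$ give distinct germs at $z$. Paths can be perturbed to avoid $E$, so by (2) at most $d$ points $a$ correspond to any $z\notin E$. By openness, the same holds for all $z$.

Hence the group $\Pi$ of periods of $\eta$ on $C^\circ$ is discrete: otherwise a small disc in $C^\circ$ would contain infinitely many points corresponding to one $z$. According to the rank of $\Pi$, let $\theta$ be $z$, $e^{kz}$ or $\wp$, with period group $\Pi$. The function $\theta(\int\eta)$ is meromorphic on $C^\circ$ and takes each value at most $2d$ times. By Picard's theorem it is meromorphic on $C$. So $M$ is algebraic over $\mathbb C(\theta)$.

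If $d=1$, the map $\int\eta:C^\circ\to\mathbb C/\Pi$ is injective. It extends to an isomorphism from $C$ onto the compactification of $\mathbb C/\Pi$, so $M\in W$. ∎

## 3. Puiseux solutions

In this section $(M,u,v)$, with $M\neq0$, is a solution of (1) in Puiseux series of $\chi=z-z_0$. A series has a *pole* if its leading exponent is negative. It *vanishes* at $z_0$ if all its exponents are positive.

**Lemma 2.** *If $M$ has no pole, then no element of $\mathcal R$ has a pole. If $M\sim\mu\chi^{-\beta}$ with $\beta>0$, then $\beta\le2$, $u,v=O(M^{n/2})$, and the pole has one of two types.*

- *Type I: $\beta=\sigma$, $u\sim a/\chi$ and $v\sim b/\chi$, where*
$$a+b=-\sigma,\qquad a(a-1)=\lambda\mu^n,\qquad b(b-1)=\bar\lambda\mu^n.\tag{9}$$
- *Type II: $\lambda\in\mathbb R$, $n\ge3$, $2s>n$ and $\beta=2/(2s-n)$.*

*There are only finitely many solutions of type II.*

*Proof.* Suppose $M$ has no pole. If $u$ has a pole, the leading terms of $u'$ and $u^2$ must cancel, so $u\sim1/\chi$. The same holds for $v$. Since $M'/M=u+v$, the leading exponent of $M$ equals the number of poles among $u,v$. So $Mu$, $Mv$ and $Muv$ have no pole.

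Now let $M$ have a pole, so that $u+v\sim-\beta/\chi$. Suppose first that $\chi u\to a$ and $\chi v\to b$ with $a,b$ finite. Then $\chi^2P(M)\to a(a-1)$ and $\chi^2\bar P(M)\to b(b-1)$. If $n\beta<2$, then $a,b\in\{0,1\}$, contradicting $a+b=-\beta$. So $n\beta=2$, and (9) holds.

Otherwise $u\sim-v$, and both have poles of order greater than $1$. Then $u^2\sim\lambda M^n$ and $v^2\sim\bar\lambda M^n$. Hence $\lambda$ is real, $s<n$ and $n\beta>2$. Moreover
$$J\sim J_0\chi^{-\gamma},\qquad \gamma=\beta(1+n/2),\qquad J_0^2=4\lambda\mu^{n+2}.$$
By (5), $Q\ne0$, $\gamma+1=\beta(1+s)$ and $-\gamma J_0=2q_s\mu^{s+1}$, where $q_s$ is the leading coefficient of $Q$. Thus $\beta(2s-n)=2$. So $n<2s\le2n-2$, and there are finitely many possible pairs $(\mu,J_0)$.

Suppose two different solutions share $(\mu,J_0)$. Write
$$\tilde M/M=1+\epsilon_1\chi^\nu+\cdots,\qquad \tilde J/J=1+\epsilon_2\chi^\nu+\cdots,$$
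with $\nu>0$ and $(\epsilon_1,\epsilon_2)\neq(0,0)$. Since $\tilde\ell-\ell=O(\chi^{\nu-2})$ and $n\beta>2$, equation (4) gives $\epsilon_2=(1+n/2)\epsilon_1$. Equation (5) gives $(\nu-\gamma)\epsilon_2=-\gamma(1+s)\epsilon_1$. Hence $\nu=\gamma-\beta(1+s)=-1$, a contradiction. ∎

For type I, write $a,b=-1/n\pm i\alpha$ with $\alpha\in\mathbb C$. Then (9) becomes
$$\mu^n\operatorname{Re}\lambda=\frac{n+1}{n^2}-\alpha^2,\qquad \mu^n\operatorname{Im}\lambda=-(1+\sigma)\alpha.\tag{10}$$
If $\lambda$ is real, then $\alpha=0$. Otherwise $\alpha$ takes two real values, whose product is $-(n+1)/n^2$.

Each $\alpha$ determines $\mu^n$. Put $n_0=\gcd(2,n)$ and $\delta=n_0/n$. Changing the branch of $\log\chi$ multiplies $\mu$ by a power of $e^{4\pi i/n}$. We therefore normalize $\mu$ to one of $n_0$ fixed values for each $\alpha$.

Define the Fuchs indices $\nu_1,\nu_2$ by
$$\nu_1+\nu_2=3+2\sigma,\qquad \nu_1\nu_2=(1+\sigma)(2+\sigma)+2(n+2)\alpha^2.\tag{11}$$
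Then $(\nu_1-\nu_2)^2=1-8(n+2)\alpha^2$. Call $\alpha$ *resonant* if $\nu_1,\nu_2$ are rational, in which case they are positive.

If $\lambda\notin\mathbb R$, one of the two values of $\alpha$ satisfies $\alpha^2\ge(n+1)/n^2$, so **its indices are not real**. The other value can be resonant. By (10), this happens for only countably many values of $\arg\lambda$.

**Lemma 3.** *Fix $(\mu,a,b)$ satisfying (9). If $\alpha$ is not resonant, there is at most one solution with these leading terms, and it is a Laurent series in $\chi^\delta$. If $\alpha$ is resonant, there is $\Phi\in\mathbb C[[Y_0,Y_1,Y_2]]^3$ such that every solution with these leading terms has the form*
$$(\chi^\sigma M,\chi u,\chi v)=(\mu,a,b)+\Phi(\chi^\delta,C_1\chi^{\nu_1},C_2\chi^{\nu_2}),\qquad C_1,C_2\in\mathbb C .$$

*Proof.* The vector $\mathbf X=(\chi^\sigma M,\chi u,\chi v)-(\mu,a,b)$ satisfies
$$\chi\mathbf X'=\mathcal K\mathbf X+\mathbf N(\chi^\delta,\mathbf X),\qquad
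\mathcal K=\begin{pmatrix}0&\mu&\mu\\ na(a-1)/\mu&1-2a&0\\ nb(b-1)/\mu&0&1-2b\end{pmatrix}.$$
Here $\mathbf N$ is a polynomial, and each of its terms is divisible by $\chi^\delta$ or is at least quadratic in $\mathbf X$. The matrix $\mathcal K$ has trace $2+2\sigma$ and determinant $-(n+2)(2ab+\sigma)$. It has the eigenvector $(\sigma\mu,a,b)$ with eigenvalue $-1$. Since $ab=n^{-2}+\alpha^2$, its other eigenvalues are $\nu_1,\nu_2$.

For rational $\rho>0$, the coefficients of $\chi^\rho$ satisfy $(\rho-\mathcal K)\mathbf X_\rho=\mathbf N_\rho$, and $\mathbf N_\rho$ involves only earlier coefficients. This settles the nonresonant case.

In the resonant case, fix matrices $\Gamma_\rho$ such that $(\rho-\mathcal K)\Gamma_\rho$ is the identity on the image of $\rho-\mathcal K$. Then $\mathbf X_\rho-\Gamma_\rho\mathbf N_\rho\in\ker(\rho-\mathcal K)$. So, for fixed eigenvectors $\mathbf e_1,\mathbf e_2$ spanning these kernels,
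$$\mathbf X=C_1\mathbf e_1\chi^{\nu_1}+C_2\mathbf e_2\chi^{\nu_2}+\Gamma\mathbf N(\chi^\delta,\mathbf X),$$
where $\Gamma$ acts by $\Gamma_\rho$ on terms of order $\rho$. This recursion determines $\mathbf X$ from $C_1,C_2$.

Give $Y_0,Y_1,Y_2$ the orders $\delta,\nu_1,\nu_2$. Define $\Phi$, without constant term, by the same recursion $\Phi=\mathbf e_1Y_1+\mathbf e_2Y_2+\Gamma\mathbf N(Y_0,\Phi)$. It has the required property. ∎

## 4. A vanishing principle

Throughout this section, **$M$ is a finitely valued wave and $M,M'$ are algebraically independent**. We assume nothing about $P$.

Take (2) irreducible. Consider the set of points of the Riemann sphere to which some $a_j$ does not extend meromorphically. It is compact and countable. It is nonempty, since otherwise $M$ would be algebraic. So it has an isolated point.

Choose a Möbius coordinate $\zeta$ in which a small punctured neighborhood of that point is $1/2<|\zeta|<\infty$. Over this neighborhood the Riemann surface of $M$ is a finite union of connected branched coverings. On one of them, call it $X$, some elementary symmetric function of the branches of $M$ is not meromorphic at $\zeta=\infty$.

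Let $m(r,f)$, $N(r,f)$ and $T(r,f)=m(r,f)+N(r,f)$ be the Nevanlinna functions on $X$. Here $m$ is the mean of $\log^+|f|$ above $|\zeta|=r$, and $N$ counts the poles above $1<|\zeta|<r$. Put $T=T(r,M)$. By the choice of $X$, $T/\log r\to\infty$.

All estimates below hold as $r\to\infty$ outside a set of finite measure. We use the first main theorem and the lemma on the logarithmic derivative on such coverings [7, §§3–4]. For $f\not\equiv0$ meromorphic on $X$, they state that
$$T(r,1/f)=T(r,f)+O(\log r),\qquad m(r,f'/f)=o(T(r,f))+O(\log r).$$
Using $d/dz$ in place of $d/d\zeta$ costs only $O(\log r)$.

Let $g\in\mathcal R$ have weight at most $D$, and evaluate it on the wave. Lemma 2 gives
$$N(r,g)\le (D/\sigma)N(r,M).\tag{12}$$
Since $M^{(j)}\in\mathcal R$, induction on $j$ gives $T(r,M^{(j)})=O(T)$ and $m(r,M^{(j)}/M)=o(T)$. Hence $m(r,L^{(j)})=o(T)$ for all $j\geq0$. By (4),
$$|u|,|v|\le C\max(1,|M|)^{n/2}(1+|L|+|\ell|),$$
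and therefore
$$m(r,g)\le(D/\sigma)\,m(r,M)+o(T).\tag{13}$$

**Lemma 4.** *For every $\varepsilon>0$, $m(r,M)\le\varepsilon T+o(T)$.*

*Proof.* If $2s>n$, then (4) and (6) give $s\,m(r,M)\le\frac n2m(r,M)+o(T)$, and we are done.

Let $2s\le n$. Then $\lambda$ is real and is the leading coefficient of $R$. On $X$ or a double cover, put $t=M^{-1/2}$ and $\xi=t^nw$. Then $t'=-Lt/2$ and
$$\xi^2=4t^{2n}R(t^{-2})+t^{2n}\ell,\qquad \xi'=2t^nQ(t^{-2})+\big(\kappa-(1+\tfrac n2)L\big)\xi.\tag{14}$$
Both $t^{2n}R(t^{-2})$ and $t^nQ(t^{-2})$ are polynomials in $t$.

*Step 1: a formal expansion of $L$.* For each square root $\xi_0$ of $4\lambda$ with $\xi+\xi_0\not\equiv0$, consider the ring of functions
$$\mathcal B=\mathbb C\big[t,\ \xi,\ (\xi+\xi_0)^{-1},\ L,L',L'',\dots\big].$$
Both $\mathcal B$ and $t\mathcal B$ are closed under differentiation. We compute modulo $t\mathcal B$.

The first equation of (14) gives $(\xi-\xi_0)(\xi+\xi_0)\equiv0$. So $\xi\equiv\xi_0$, $\xi'\equiv0$ and $(\xi+\xi_0)^{-1}\equiv(2\xi_0)^{-1}$. The second equation then shows that $L$ is congruent to a constant, so $L^{(j)}\equiv0$ for $j\ge1$.

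Hence $\mathcal B=\mathbb C+t\mathcal B$. Iterating, we find constants $l_0,l_1,\dots$ such that
$$L-\sum_{i<j}l_it^i\in t^j\mathcal B\quad\text{for all }j.$$

*Step 2: an auxiliary polynomial.* Let $D$ be a large integer and $h=\lfloor D^2/10\rfloor$. For a polynomial $G$ in two variables of total degree at most $D$, require
$$t^{2D}G\Big(t^{-2},\,t^{-2}\sum_i l_it^i\Big)\equiv0\pmod{t^{2D+2h}}$$
for each of the at most two choices of $\xi_0$. These are at most $4D+4h<(D+1)(D+2)/2$ linear conditions, so some $G\ne0$ satisfies them.

Put $g=G(M,M')$. Then $g\not\equiv0$ by algebraic independence, and $M^hg$ belongs to each ring $\mathcal B$.

*Step 3: the estimate.* At a point where $|M|\ge1$, we have $|t|\le1$ and $|\xi|\le C(1+|\ell|)$. Also $|\xi+\xi_0|\ge|\xi_0|$ for one of the choices of $\xi_0$. Expressing $M^hg$ in the generators of the corresponding ring gives
$$|M^hg|\le C\Big(1+\sum_{j\le j_0}|L^{(j)}|\Big)^{C},$$
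with $C$ and $j_0$ independent of the point. Where $|M|\le1$, such a bound follows from $M'=ML$.

Therefore $m(r,M^hg)=o(T)$. By (12) and (13),
$$h\,m(r,M)\le m(r,1/g)+o(T)\le T(r,g)+o(T)\le(1+\tfrac n2)DT+o(T).$$
Since $D/h\to0$ as $D\to\infty$, the lemma follows. ∎

**Proposition 5.** *If $g\in\mathcal R$ vanishes at every pole of $M$ on $X$, then $g$ vanishes identically on the wave. Consequently $M$ has poles on $X$, and no finite set of Puiseux series contains an expansion of $M$ at each of them.*

*Proof.* Suppose $g\not\equiv0$ on the wave. By Lemma 2, $g$ is holomorphic on $X$, and the poles of $M$ on $X$ have multiplicity at most $2d$. Using (13),
$$N(r,M)\le2d\,N(r,1/g)\le2d\,m(r,g)+O(\log r)\le C\,m(r,M)+o(T).$$
So $T\le(C+1)m(r,M)+o(T)$, contradicting Lemma 4.

Taking $g=1$ shows that there are poles. Suppose finitely many series represent $M$ at all of them. For $G$ of degree at most $D$, vanishing of $G(M,M')$ at every pole then follows from $O(D)$ linear conditions. For large $D$ some $G\ne0$ satisfies them. Then $G(M,M')\equiv0$, contradicting algebraic independence. ∎

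## 5. Two algebraic facts for nonreal $\lambda$

In this section $\lambda\notin\mathbb R$, so all poles have type I. At a resonant value of $\alpha$, the expansions can contain two free constants. The next proposition holds nevertheless.

**Proposition 6.** *There is a nonzero $g\in\mathcal R$, depending only on $P$ and $\kappa$, that vanishes at every pole of $M$ for every Puiseux solution of (1).*

*Proof.* The monomials $M^k(Mu)^i(Muv)^j$ with $i\ge0$ and $M^k(Mv)^i(Muv)^j$ with $i\ge1$ form a basis of $\mathcal R$. So, as the integer $D$ tends to infinity, the elements of weight at most $D$ form a space of dimension
$$\frac{2D^3}{6\sigma(1+\sigma)(2+\sigma)}+O(D^2)=\frac{nD^3}{6(1+\sigma)(2+\sigma)}+O(D^2).$$

For such an element $g$, the product $\chi^Dg$ is a polynomial in $\chi^\delta,\chi^\sigma M,\chi u,\chi v$. By Lemma 3, vanishing at a nonresonant pole imposes $O(D)$ linear conditions on $g$.

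At a resonant pole, $\chi^Dg=\Psi_g(\chi^\delta,C_1\chi^{\nu_1},C_2\chi^{\nu_2})$, where the power series $\Psi_g$ is linear in $g$ and independent of $C_1,C_2$. It suffices to annihilate the coefficients of $Y_0^kY_1^iY_2^j$ in $\Psi_g$ with $k\delta+i\nu_1+j\nu_2\le D$.

At most one $\alpha$ is resonant, and it has $n_0$ normalized values of $\mu$. If there is such an $\alpha$, the total number of conditions is at most
$$\frac{n_0D^3}{6\delta\nu_1\nu_2}+O(D^2)=\frac{nD^3}{6\nu_1\nu_2}+O(D^2).$$
Since $\alpha$ is real and nonzero, (11) gives $\nu_1\nu_2>(1+\sigma)(2+\sigma)$. So for large $D$ there are more unknowns than conditions. ∎

Let $\mathcal D$ be the derivation of $\mathbb C[M,u,v]$ defined by (1). Its part of top weight is
$$\mathcal D_0=M(u+v)\partial_M+(\lambda M^n-u^2)\partial_u+(\bar\lambda M^n-v^2)\partial_v .$$
A nonzero polynomial is a *Darboux polynomial* of a derivation if it divides its own derivative. The quotient is its *cofactor*. Factors and products of Darboux polynomials are Darboux polynomials.

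**Proposition 7.** *Up to a scalar, $M$ is the only irreducible Darboux polynomial of $\mathcal D$.*

*Proof. Step 1: restriction to $M=0$.* Let $g$ be a Darboux polynomial of $\mathcal D$ or $\mathcal D_0$, not divisible by $M$. Its cofactor has weight at most $1$, so it equals $k_1u+k_2v+k_0(M)$. The top homogeneous part $g_*$ of $g(0,u,v)$ satisfies
$$-(u^2\partial_u+v^2\partial_v)g_*=(k_1u+k_2v)g_*.$$
Up to scalars, the only linear forms that are Darboux polynomials of $u^2\partial_u+v^2\partial_v$ are $u$, $v$ and $u-v$. Hence
$$g_*=C\,u^iv^{i'}(u-v)^j,\qquad k_1=-(i+j),\qquad k_2=-(i'+j).\tag{15}$$

*Step 2: reduction to $\mathcal D_0$.* Suppose $g$ is an irreducible Darboux polynomial of $\mathcal D$, not divisible by $M$. Write its part of top weight as $M^lh$ with $M\nmid h$. If $h$ were constant, we would have $k_1=k_2=l>0$, contradicting (15). So $h$ is a nonconstant weighted homogeneous Darboux polynomial of $\mathcal D_0$.

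The substitution $M\mapsto e^{2\pi\sqrt{-1}/n}M$ and the antilinear map $h\mapsto\bar h(M,v,u)$ commute with $\mathcal D_0$ and generate a finite group. Replace $h$ by the product of the distinct irreducible factors of all its images. Now $h$ is also squarefree, and it is invariant up to scalars.

Since $h(0,u,v)\ne0$, it follows that $h\in\mathbb C[M^n,u,v]$. Its cofactor lies in the same ring and has weight $1$, so it does not involve $M$. By (15) and the symmetry, after normalization,
$$h(0,u,v)=(uv)^i(u-v)^j,\qquad \mathcal D_0h=-(i+j)(u+v)h,\qquad (i,j)\ne(0,0).$$

*Step 3: $i=j=1$.* Let $\mathcal E=\sigma M\partial_M+u\partial_u+v\partial_v$ and $Z=\mathcal D_0-\sigma^{-1}(u+v)\mathcal E$. Then $ZM=0$ and
$$Zh=-\sigma^{-1}(u+v)\rho\,h,\qquad \rho:=i(2+\sigma)+j(1+\sigma)>0.$$
Choose $(\mu,a,b)$ satisfying (9) with nonreal indices $\nu,\bar\nu$. On the plane $M=\mu$, the field $Z$ vanishes at $(a,b)$, with Jacobian matrix
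$$\begin{pmatrix}1-2a-na/2&-na/2\\-nb/2&1-2b-nb/2\end{pmatrix}.$$
Its trace is $3+2\sigma$ and its determinant is $(n+2)(2ab+\sigma)$, so its eigenvalues are $\nu,\bar\nu$. Their ratio is not real. By Poincaré's linearization theorem [9, §5], there are local coordinates on the plane in which
$$Z=\nu x_1\partial_{x_1}+\bar\nu x_2\partial_{x_2}.$$

The function $-\sigma^{-1}(u+v)\rho-\rho$ vanishes at the origin. Dividing its Taylor coefficients by the numbers $l_1\nu+l_2\bar\nu$ writes it as $Z\phi$ with $\phi$ holomorphic. Then $Z(he^{-\phi})=\rho\,he^{-\phi}$.

So $he^{-\phi}$ contains only monomials $x_1^{l_1}x_2^{l_2}$ with $l_1\nu+l_2\bar\nu=\rho$. This forces $l_1=l_2=l$, where $l(3+2\sigma)=\rho$.

Since $h$ is squarefree and weighted homogeneous, its restriction to $M=\mu$ is nonzero and has no repeated local factor. Thus $l=1$, that is,
$$i(2+\sigma)+j(1+\sigma)=3+2\sigma.$$
This excludes $i\ge2$, and $i=0$ would give $2<j<3$. Hence $i=j=1$.

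*Step 4: the contradiction.* Now $h=uv(u-v)+M^n(b_1u+b_2v)$ for some constants $b_1,b_2$. In $\mathcal D_0h+2(u+v)h=0$, the coefficients of $M^nu^2$, $M^nv^2$ and $M^nuv$ give
$$(n+1)b_1=-\bar\lambda,\qquad(n+1)b_2=\lambda,\qquad2(\lambda-\bar\lambda)+(n+2)(b_1+b_2)=0.$$
These equations imply $\lambda=\bar\lambda$, a contradiction. ∎

## 6. Proof of Theorem 1

If $M,M'$ are algebraically dependent, Lemma 1 gives (i). So assume they are independent. Then Proposition 5 applies, and "pole" will mean a pole on $X$. We show that (ii) holds.

### The case $\lambda\notin\mathbb R$

Let $\mathfrak p\subset\mathbb C[M,u,v]$ be the ideal of polynomials vanishing identically on the wave. It is prime and stable under $\mathcal D$. By Propositions 5 and 6, it is nonzero.

Since $M,M'$ are independent, $\mathfrak p$ has height one. So it is generated by an irreducible Darboux polynomial. Proposition 7 gives $M\equiv0$, which is absurd.

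### The case $M$ single-valued and $n\ge3$

A pole of order $2/n$ is impossible, so all poles have type II. By Lemma 2 they have finitely many expansions. This contradicts Proposition 5.

### The case $\lambda\in\mathbb R$ and $n\le2$

All poles have type I, with $\alpha=0$, $\delta=1$ and integer indices $1+\sigma$ and $2+\sigma$. By Lemma 3, the expansions are Laurent series in $\chi$. Since $a=b$, we have $J=O(M)$.

Near a pole, regard $y=M'$ and $J$ as functions of $M$. Equations (4) and (5) become
$$M\frac{d(y^2)}{dM}-y^2=2\kappa My-J^2+4M^2R,\tag{16}$$
$$y\frac{dJ}{dM}=\kappa J+2MQ.\tag{17}$$
Multiplying $M$ and $J$ by a complex constant lets us normalize the leading coefficient of $R$. The computations below do not use the reality of any coefficient. By (8) and independence, $Q=0$ implies $\kappa\ne0$.

**Subcase $n=1$.** Take $R=2M+r_0$ and $Q=q_0$. By (5), $J=O(1/\chi)$. With a suitable sign of $x=M^{1/2}$,
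$$y=2x^3+y_2x^2+y_1x+y_0+\cdots,\qquad J=j_1x+j_0+\cdots .$$
The coefficients of $x^5,x^4,x^3,x^2$ in (16) give
$$y_2=\tfrac23\kappa,\qquad y_1=r_0+\tfrac29\kappa^2,\qquad y_0=\tfrac23\kappa y_1,\qquad j_1^2=2\kappa y_0.$$
The coefficients of $x^2$ and $x$ in (17) give $j_1=2q_0$ and $\kappa j_1=0$.

Hence $j_1^3=2\kappa j_1y_0=0$. So $Q=0$, $\kappa\ne0$ and $y_1=0$. That is, $r_0=-2\kappa^2/9$.

**Subcase $n=2$.** Take $R=\frac34M^2+r_1M+r_0$ and $Q=q_1M+q_0$. At each pole, for some $\epsilon=\pm1$,
$$y=\epsilon M^2+y_1M+y_0+\cdots,\qquad J=j_1M+j_0+j_{-1}M^{-1}+\cdots .$$
The coefficients of $M^3,M^2,M$ in (16) give
$$y_1=\tfrac12\kappa+\epsilon r_1,\qquad 2\epsilon y_0=4r_0+2\kappa y_1-y_1^2-j_1^2,\qquad j_1j_0=\kappa y_0 .\tag{18}$$
The coefficients of $M^2,M,1$ in (17) give
$$j_1=2\epsilon q_1,\qquad q_0=q_1(r_1-\tfrac12\epsilon\kappa),\qquad \epsilon j_{-1}=y_0j_1-\kappa j_0.\tag{19}$$

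Thus $y_1$ and $y_0$ depend only on $\epsilon$. If only one sign occurred, $M'-\epsilon M^2-y_1M-y_0$ would vanish at every pole. By Proposition 5 it would vanish identically, contradicting independence. So both signs occur, and (19) gives $\kappa q_1=0$.

Suppose $q_1\ne0$. Then $\kappa=0$, $j_0=0$ and $j_{-1}=Bj_1$, where
$$B=\epsilon y_0=\tfrac12(4r_0-r_1^2-4q_1^2)$$
does not depend on $\epsilon$. So $J^2-4q_1^2(M^2+2B)$ vanishes at every pole, hence identically. Differentiating and using (5) gives $JQ(M)=2q_1^2M'$. Therefore $q_1^2M'^2=(M^2+2B)Q(M)^2$, contradicting independence.

Hence $q_1=0$, and $Q=0$ by (19). So $\kappa\ne0$, and (18) gives $y_0=0$ for both signs. This means
$$4r_0=r_1^2-\epsilon\kappa r_1-\tfrac34\kappa^2\qquad(\epsilon=\pm1).$$
So $r_1=0$ and $r_0=-3\kappa^2/16$.

**Integration.** In both subcases, after undoing the normalization, $P=\lambda M^n-(n+1)k^2$ with $k=\kappa/(n+2)\ne0$. Put
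$$\tau=\frac{e^{nkz}}{nk},\qquad M=e^{2kz}f(\tau),\qquad u=k+e^{nkz}\hat u(\tau),\qquad v=k+e^{nkz}\hat v(\tau).\tag{20}$$
Then
$$u'+u^2-\kappa u=e^{2nkz}\Big(\frac{d\hat u}{d\tau}+\hat u^2\Big)-(n+1)k^2,$$
and likewise for $v$. So (1) is equivalent to the same system for $(f,\hat u,\hat v)$ with $\kappa=0$ and $P=\lambda f^n$. By (8), $f$ satisfies the equation in (3).

If $f$ is constant or $c_0=c_1=0$, then $f$ is rational. In that case $M\in W$, contradicting independence. This proves (ii).

### The converse

Let $f$ be as in (ii). It satisfies (16) and (17) with $\kappa=0$, $Q=0$, $R=\lambda f^n$ and $J=\sqrt{c_0}$. So (20) gives a wave.

The cubic or quartic polynomial in (3) has no triple root, because $(c_0,c_1)\ne(0,0)$. Hence $f$ is elliptic or rational in an exponential, and it has poles. In particular, its poles contain an arithmetic progression.

Thus $M$ is meromorphic on $\mathbb C$, and its number of poles in $|z|\le r$ grows at least exponentially in $r$. So $M$ has infinite order. Meromorphic functions in $\overline W$ have order at most $2$, so (i) and (ii) are mutually exclusive. ∎

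## 7. Proofs of Theorems 2 and 3, and examples

Suppose $2s>n$, and let $M$ be a wave with $M,M'$ algebraically dependent. Let $C$ and $\eta$ be as in the proof of Lemma 1. Since $Q\ne0$, the functions $u,v$ are meromorphic on $C$.

At a pole of $\eta$, the vector field $d/dz$ is holomorphic and vanishes. So $L$, $\ell$ and $J'/J$ are holomorphic there. If $M$ had a pole at such a point, (4) and (6) would give $2s\le n$. Therefore:

(∗) *$M,u,v$ are holomorphic at the poles of $\eta$.*

At every other point of $C$, the function $z=\int\eta$ is a possibly branched local coordinate, and Section 3 applies. Being nonconstant, $M$ has a pole at one of these points.

**Proof of Theorem 2.** (i) Here $s=n$. Let $g$ be given by Proposition 6. By (∗) and Lemma 2, $g$ is holomorphic on $C$, and it vanishes at the poles of $M$. So $g\equiv0$ on $C$.

Some irreducible factor $g_1$ of $g$, not proportional to $M$, therefore vanishes on the wave. So does $\mathcal Dg_1$. By Proposition 7, $g_1$ and $\mathcal Dg_1$ are coprime, so their common zero set contains only finitely many irreducible curves.

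Each such curve determines the wave up to translation and analytic continuation. Since $g$ does not depend on the wave, there are finitely many waves. Finitely valued waves are among them, by Theorem 1.

(ii) Suppose neither value of $\alpha$ is resonant. The degree in $M'$ of the minimal equation is the number of poles of $M$ on $C$, counted with multiplicity. Distinct poles have distinct expansions, because $M$ and $M'$ generate the function field. By Lemma 3 there are at most $2n_0$ poles.

A local parameter at a pole can be chosen rational in $M,M'$, so it is a series in $\chi^\delta$. Hence each pole has multiplicity at most $\sigma/\delta=2/n_0$, and the degree is at most $4$.

If $n\le2$, then $\delta=1$, so $z$ is unbranched at the poles of $M$. At the other regular points of $\eta$, the vector $(M,Mu,Mv,Muv)$ is a bounded solution of the polynomial system (7). It is therefore holomorphic in $z$, and again $z$ is unbranched.

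Thus $\eta$ has no zeros. So either $C$ is a torus and $\eta$ is holomorphic, or $C$ is the sphere and $\eta$ has two poles counted with multiplicity. In each case $M\in W$. ∎

**Proof of Theorem 3.** Let $n\ge3$ and $2s>n+2$. By Theorem 1, a single-valued wave lies in $W$. By (∗), it has a pole at a finite $z$. By Lemma 2, the order of this pole is $2/n$ or $2/(2s-n)$. Neither is an integer, a contradiction.

For sharpness, take $\kappa=0$ and the following functions.

- For odd $n\geq3$: $\ M=\operatorname{sech}^2z$ and $u,v=\big(-1\pm iM^{(n-1)/2}\big)\tanh z$.
- For even $n\geq4$: $\ M=(1+e^{-z})^{-1}$ and $u,v=\frac12(1-M)\pm iM^{n/2}$.

In both cases $u'+u^2$ is a polynomial $P(M)$ of degree $n$, the system (1) holds, and $s=\lfloor n/2\rfloor+1$. ∎

**Multivalued waves occur in every degree $n\geq3$.** Let $a=-1/n+i\alpha$ with $\alpha$ real and nonzero. Take $\kappa=0$ and $P=a^2+a(1-a)M^n$, so that $\lambda\notin\mathbb R$. The familiar chirped pulse
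$$M=(\cosh z)^{-2/n},\qquad u=a\tanh z,\qquad v=\bar a\tanh z$$
solves (1) and lies in $\overline W\setminus W$. So $\overline W$ cannot be replaced by $W$ in Theorem 1.

**The hypotheses (a), (b), (c) cannot all be dropped.** The substitution (20) works for every $n$. For $n=4$, $\lambda$ real, $c_1=0$ and $c_0\ne0$, the function $f^2$ in (3) is elliptic. Then $M^2$ is meromorphic of infinite order, so $M$ is a two-valued wave outside $\overline W$.

## References

1. R. Conte, T. W. Ng, *Meromorphic traveling wave solutions of the complex cubic-quintic Ginzburg–Landau equation*, Acta Appl. Math. 122 (2012), 153–166; arXiv:1204.3032.
2. R. Conte, M. Musette, T. W. Ng, C. Wu, *All meromorphic traveling waves of cubic and quintic complex Ginzburg–Landau equations*, Phys. Lett. A 481 (2023), 129024; arXiv:2307.04220.
3. R. Conte, M. Musette, T. W. Ng, C. Wu, *New solutions to the complex Ginzburg–Landau equations*, arXiv:2208.14945.
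4. A. Eremenko, *Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation*, J. Math. Phys. Anal. Geom. 2 (2006), 278–286; arXiv:nlin/0504053.
5. M. V. Demina, *Meromorphic solutions of autonomous ordinary differential equations without the finiteness property*, J. Math. Anal. Appl. 516 (2022), no. 2.
6. R. Halburd, J. Wang, *All admissible meromorphic solutions of Hayman's equation*, Int. Math. Res. Not. (2015), no. 18, 8890–8902.
7. B. Cadorel, Y. Deng, K. Yamanoi, *Hyperbolicity and fundamental groups of complex quasi-projective varieties (I): Maximal quasi-Albanese dimension by Nevanlinna theory*, arXiv:2511.04405.
8. M. J. Ablowitz, A. Zeppetella, *Explicit solutions of Fisher's equation for a special wave speed*, Bull. Math. Biol. 41 (1979), 835–840.
9. Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.
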